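\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\begin{document}
\title{\bf A Newtonian Hidden Variable Theory with Coulomb Forces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hidden variable theory is constructed whose particles obey Newton's equations exactly, with the masses and the Coulomb forces of the quantum Hamiltonian. Galvan based a theory of this kind on a conjecture about classical paths; here no conjecture is used. For a universe of $N$ particles on a three-dimensional torus, over a finite time interval, the following is proved: (i) every continuous motion of $N-1$ of the particles is uniformly approximated by Newtonian trajectories, along which the remaining particle steers the others. (ii) For every wave function and every finite partition of the configuration space of these $N-1$ particles, however fine, there is a measure on the Newtonian trajectories which gives exactly the quantum probabilities at all times. (iii) If these probabilities never vanish, the measure can also be made arbitrarily close to the Bohmian one. (iv) The result is sharp: it is false for all $N$ particles together, and it is false even for one particle if the forces are smooth.
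\end{abstract}

\section{Introduction}

A hidden-configuration theory (HCT) consists of a set of particle trajectories and a probability measure on it. In Bohmian mechanics \cite{bohm} and in stochastic mechanics \cite{nelson}, the distribution $\mu_t$ of the configuration at time $t$ satisfies
\begin{equation}
\mu_t(\Delta)=\|E(\Delta)\Psi(t)\|^2, \label{born}
\end{equation}
where $E(\Delta)$ projects on the region $\Delta$. If experiments are read from positions with finite resolution, it is enough to require (\ref{born}) for the cells of a sufficiently fine partition.

Galvan \cite{galvan} proposed that this can be achieved with Newtonian trajectories. He obtained (\ref{born}) for the macroscopic branches of $\Psi$ from two assumptions: that the branches have exactly disjoint supports, and the conjecture that classical trajectories run along them. We know of no later proof that a Newtonian HCT exists. Related models add a force between different worlds \cite{hall}, or keep a pilot-wave dynamics \cite{cos}. A recent construction of wave functions from classical actions \cite{ls}, disputed in \cite{vattay}, sums amplitudes and does not give a probability measure on trajectories.

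The tools used here come from celestial mechanics. At high energy, close encounters behave like collisions of points \cite{fkm}, and Bolotin \cite{bolotin} proved that nondegenerate finite or hyperbolic chains of such collisions are shadowed by true orbits. The idea of driving slow variables through the choices available to a chaotic fast motion is also known \cite{bolotin2,bdg}. In particular, \cite{bdg} shadows arbitrary curves, up to a change of time, in slow-fast systems with suitable families of hyperbolic periodic orbits. Another kind of universality is proved in \cite{gm}, where the masses and the number of bodies depend on the dynamics to be imitated. In our problem the Hamiltonian is fixed, the timing is prescribed, and the number of encounters grows without bound with the energy.

\vspace{3mm}
In this paper the existence of a Newtonian HCT is proved for Coulomb forces. Two changes are made with respect to \cite{galvan}: space is a torus, and the position of one particle is left out of (\ref{born}). Section 2 fixes the setting. In section 3 it is shown that one fast particle can move all the others by point collisions. In section 4 these collisions are turned into true Coulomb encounters. Section 5 contains the main result, Theorem 2. In section 6 it is shown that neither the exceptional particle nor the singularity of the forces can be dispensed with. Section 7 discusses the physical meaning of the construction.

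\section{Newtonian theories as stochastic processes}

The universe consists of $N=n+1\geq2$ spinless particles, labelled $0,\dots,n$, with arbitrary masses $m_a>0$. They move on $\T=\mathbb R^3/\mathbb Z^3$ during a time interval $[0,T]$. The potential is
$$
V(x)=\sum_{a<b}G_{ab}(x_a-x_b),
$$
where $G_{ab}$ is smooth away from $0$ and $G_{ab}(r)-g_{ab}/|r|$ extends smoothly to $r=0$. We assume that $g_{0a}\neq0$ for $a=1,\dots,n$; the signs are arbitrary. Periodic electrostatic and gravitational interactions have this form. By Kato's argument \cite{kato}, $H=-\sum_a\hbar^2\nabla_a^2/2m_a+V$ is self-adjoint and bounded below, with discrete spectrum. We put $\Psi(t)=e^{-iHt/\hbar}\Psi_0$, where $\|\Psi_0\|=1$.

Let $\Lambda$ be the set of solutions of $m_a\ddot x_a=-\nabla_aV$ on $[0,T]$ along which no two particles coincide. It is identified with an open set of initial conditions. A probability measure on $\Lambda$ is called {\it regular} if it has a density with respect to the Liouville measure.

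Let $q=(x_1,\dots,x_n)\in Q:=\T^n$. The distance on $Q$ is the largest of the distances between corresponding particles. A {\it partition} is a finite Borel partition $\{\Delta_\alpha\}$ whose cells have nonempty interior and a boundary of volume zero. For a partition of $Q$ we define
$$
p_\alpha(t):=\|E(\T\times\Delta_\alpha)\Psi(t)\|^2,\qquad p^\mu_\alpha(t):=\mu\{q(t)\in\Delta_\alpha\}.
$$
The functions $p_\alpha$ are continuous. So are the $p^\mu_\alpha$ if $\mu$ is regular: by Liouville's theorem, $q(t)$ lies on a cell boundary with probability zero, and dominated convergence applies.

\section{The structure of the collision chains}

In this section the particles move freely between collisions, and time is denoted by $s$.

A {\it contact} is a phase point $X=(x,v)$ at which exactly one pair of particles coincides, this pair is of the form $(0,i)$, and $W:=v_0-v_i\neq0$. The contacts form a manifold of dimension $6N-3$. A unit vector $\nu\ne\pm W/|W|$ is called {\it deflecting} for $X$. We denote by $X^\nu$ the result of the elastic collision which changes $W$ into $|W|\nu$.

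A {\it step} from $X$ consists of a deflecting $\nu$ and a time $s>0$ such that:
\begin{itemize}
\item the free motion from $X^\nu$ has no coincidence during $(0,s)$, and at time $s$ it is a contact, say of the pair $(0,j)$;
\item the derivative of $x_0(s)-x_j(s)$ with respect to $(\nu,s)$ is invertible.
\end{itemize}
A {\it chain} is a nonempty finite sequence of consecutive steps.

\vspace{3mm}
Choose an orthonormal frame in which $e_3$ is the third axis of the lattice and $e_1$ has irrational slope in the horizontal plane. Components along $e_1$ are called longitudinal, those along $e_2,e_3$ transverse, and the $e_3$-coordinate is the height. For nearby $q,y\in Q$, let $\|q-y\|$ be the largest modulus of the $3n$ components of $q-y$.

Let $\delta$ be small and $\tau$ large. We prescribe the total momentum and the kinetic energy:
\begin{equation}
\sum_{a=0}^n m_av_a=m_0(\tau e_1+e_3),\qquad \sum_{a=0}^n\frac{m_a|v_a|^2}{2}=\frac{m_0(\tau^2+1)}{2}+n\delta^2. \label{cons}
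\end{equation}
For $a\geq1$ write $v_a=w_a+L_ae_1/(m_a\tau)$, with $w_a$ transverse. Then particle 0 has transverse velocity $u=e_3-\sum m_aw_a/m_0$. With $K:=m_0|u|^2/2+\sum m_a|w_a|^2/2$, the energy condition becomes
\begin{equation}
\sum L_a=K-\frac{m_0}{2}-n\delta^2+\frac1{2\tau^2}\Big[\frac{(\sum L_a)^2}{m_0}+\sum\frac{L_a^2}{m_a}\Big]. \label{energy}
\end{equation}
A contact satisfying (\ref{cons}) is determined by $i$ and $(q,w,L)$. It is called {\it ready} if, for all $a\neq b$ in $\{1,\dots,n\}$,
\begin{equation}
|w_a|\leq\delta^3,\qquad |L_a|\leq(2n+2)\delta^2,\qquad \mbox{the heights of $a,b$ are at least $\delta^2$ apart.} \label{ready}
\end{equation}
The first two conditions are imposed also when $n=1$.

\begin{lemma} \rm
Let $Y\subset Q$ be a compact set of configurations without coincidences. There is a constant $C$ such that the following holds for every small $\delta$, provided $\tau$ is large enough. If $y\in Y$ and $X$ is ready, with $\|q-y\|\leq3\delta$, then a chain leads from $X$ to a contact at which $\|q-y\|<\delta$ and the inequalities (\ref{ready}) are strict. Along this chain $\|q-y\|<C\delta$.
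\end{lemma}

{\it Proof.} The constants in $O(\cdot)$ depend only on $n$ and the masses. We take $\delta$ so small that configurations within $O(\delta)$ of $Y$ have no coincidences.

\vspace{2mm}
{\it (a) A limit model.} The state of the model consists of $(q,w,L)$ and the height $z$ of particle 0, subject to (\ref{energy}) without its last term. Particle $a\geq1$ moves with velocity $w_a$, and $\dot z=u\cdot e_3$. A {\it crossing} occurs when $z$ equals the height of a particle $i$. At a crossing we may give that particle any transverse impulse $\kappa$, possibly zero:
$$
w_i\to w_i+\kappa/m_i,\qquad u\to u-\kappa/m_0,\qquad L_i\to L_i+(\mbox{change of }K).
$$
Otherwise $w$ and $L$ are constant. We allow only motions in which each crossing involves a single particle, and we record $\ell_a:=\int L_a\,ds/m_a$. All impulses below are $O(\delta)$, so $z$ overtakes every particle at a rate $1+O(\delta)$.

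Start at a crossing at which (\ref{ready}) holds and $\|q-y\|\leq3\delta$. Fix signs $\varsigma_a=\pm1$, and perform the following four operations. Impulses which are not mentioned are zero.

{\it Stopping.} Give each particle the impulse $-m_aw_a$ at its first crossing. The heights and the $L_a$ change by $O(\delta^3)$, so the heights stay distinct. Now $w=0$, $u=e_3$ and $\sum L_a=-n\delta^2$.

{\it Transfer.} For $a\geq2$, give the impulses $\beta e_2$ to $a$, $\beta'e_2$ to $1$, $-\beta e_2$ to $a$ and $-\beta'e_2$ to $1$, in this order, each at the first opportunity. When these two particles have momenta $Ae_2$ and $Be_2$,
$$
K=\frac{m_0}2+\frac{(A+B)^2}{2m_0}+\frac{A^2}{2m_a}+\frac{B^2}{2m_1}.
$$
Hence the four impulses change $L_a$ by $-\beta\beta'/m_0$ and $L_1$ by $\beta\beta'/m_0$, and they restore $w=0$. With impulses and displacements $O(\delta)$ we can thus arrange that
$$
L_a=\varsigma_a\delta^2\quad(a\geq2),\qquad L_1=\varsigma_1\delta^2-J,\qquad J:=\sum_a(1+\varsigma_a)\delta^2\in[0,2n\delta^2].
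$$

{\it Translation.} Give particle $a$ an impulse $\kappa$, and the impulse $-\kappa$ at its next crossing. This restores $w=0$ and leaves $L$ unchanged. For $\kappa=\beta e_2$ the particle is displaced by $\beta/m_a$. For $\kappa=\beta e_3$ it is displaced by $\beta/[m_a(1-\beta/m)]$, where $m$ is the reduced mass of $0$ and $a$. In the second case each crossing involves a single particle, provided that the initial and final heights of $a$ differ from the heights of the others. Choose new heights within $\delta/2$ of those of $y$, more than $\delta^2$ apart, and different from all the present ones. Move the particles one at a time to these heights and to the $e_2$-coordinates of $y$.

{\it Oscillation.} Let $\beta^2(1/m_0+1/m_1)/2=J$. At successive crossings give particle 1 the momenta $\beta e_2,-\beta e_2,\dots,\beta e_2,-\beta e_2$, and finally $0$. It returns to its starting point. During the whole oscillation $K=m_0/2+J$, and so $L_a=\varsigma_a\delta^2$ for every $a$. Continue long enough that in the end $\varsigma_a\ell_a>1$ for every $a$.

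We stop at the next crossing. There the inequalities (\ref{ready}) are strict, and the transverse components of $q-y$ are less than $\delta$ in modulus. Throughout the motion $\|q-y\|=O(\delta)$.

\vspace{2mm}
{\it (b) Aiming.} Consider one stage of this motion: an impulse $\bar\kappa$ is given to particle $i$, and the next crossing occurs after a time $\bar s$, with particle $j$. Let $\tau\to\infty$, and let $X_\tau$ be contacts of the pair $(0,i)$ which satisfy (\ref{cons}) and whose coordinates $(q,w,L)$ converge to the initial ones of the stage. We show that there are steps from $X_\tau$ whose transverse impulses, durations and final coordinates converge to those of the stage.

The impulse received by $i$ in a collision is $m(W-|W|\nu)$, with $m$ the reduced mass. Since $W=\tau e_1+O(1)$, its transverse part $\kappa$ is a coordinate for $\nu$ near $e_1$. For bounded $\kappa$ its longitudinal part is $O(1/\tau)$, together with its derivatives in $\kappa$. By (\ref{energy}), the new $L_i$ therefore tends to the value given by the model.

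Let $R_\tau(\kappa,s)\in\mathbb R^3$ be the lift of $x_0-x_j$ at time $s$ after the collision. Near $(\bar\kappa,\bar s)$ the map $(R_\tau^\perp,\,R_\tau\cdot e_1/\tau)$, where $\perp$ denotes the transverse part, converges in $C^1$ to
$$
F(\kappa,s)=\big((x_i-x_j)^\perp+s\,(u-w_j),\ s\big).
$$
Here $u$ and $w_j$ are the values after the impulse $\kappa$. The $\kappa$-derivative of the first entry is $-s(1/m_0+\delta_{ij}/m_i)$ times the identity, so $F$ is a local diffeomorphism. The $e_3$-component of $F(\bar\kappa,\bar s)$ is an integer, because the stage ends with a crossing.

The linear flow along $e_1$ is minimal on the horizontal torus. Thus for every $\eta>0$ there is a length such that every horizontal rectangle of that length along $e_1$, and of width $\eta$, contains a point of $\mathbb Z^2$. It follows that there are two distinct points $k\in\mathbb Z^3$, depending on $\tau$, for both of which $(k^\perp,k\cdot e_1/\tau)\to F(\bar\kappa,\bar s)$. For each of them, $R_\tau=k$ has a nondegenerate solution $(\kappa,s)\to(\bar\kappa,\bar s)$.

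At least one of the two solutions has $\kappa\neq0$. Otherwise the $e_3$-equation would give the same $s$ for both, and hence the same $k$. For that solution $\nu$ is deflecting. Moreover, the heights and the vertical velocities converge to those of the model. So during $(0,s)$ particle 0 is never at the height of another particle, and no coincidence occurs. We have obtained the required step.

\vspace{2mm}
{\it (c) Conclusion.} We claim that for large $\tau$, for every $X,y$ as in the lemma and all signs $\varsigma_a$, there is a chain from $X$ with the following properties. Along it $\|q-y\|<C\delta$. At its end (\ref{ready}) is strict, and the transverse components of $q-y$ are less than $\delta$ in modulus. It changes the longitudinal coordinate of each particle $a$ by $\varsigma_a$ times a number in $(1/\tau,\delta)$.

Suppose that this fails along a sequence $\tau\to\infty$. Pass to a subsequence on which $i$ and the signs are constant and $y,q,w,L$ converge. Apply (a) to the limit, and (b) to each of its finitely many stages. The resulting chains have longitudinal displacements $(\ell_a+o(1))/\tau$, and for large $\tau$ they have all the stated properties. This is a contradiction.

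Now apply the claim repeatedly, each time with $\varsigma_a$ opposite to the sign of the longitudinal component of $x_a-y_a$. A component of modulus at least $\delta$ decreases in modulus by more than $1/\tau$, and a component of modulus less than $\delta$ remains so. After finitely many repetitions $\|q-y\|<\delta$. q.e.d.

\section{The structure of the Newtonian trajectories}

In this section the following theorem is proved.

\begin{theorem} \rm
For every continuous $\gamma:[0,T]\to Q$ and every $\varepsilon>0$, the trajectories in $\Lambda$ with $\sup_t{\rm dist}(q(t),\gamma(t))<\varepsilon$ form a nonempty open set.
\end{theorem}

Openness follows from continuous dependence on the initial conditions. For existence, put $t=\sqrt\sigma\,s$ with $\sigma$ small. Newton's equations become $m_a\,d^2x_a/ds^2=-\sigma\nabla_aV$. Let $\Phi^s_\sigma$ be their flow, so that $\Phi_0^s$ is the free flow. We need an orbit of length $T/\sqrt\sigma$.

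Let $\nu$ be deflecting for a contact $X$ of the pair $(0,i)$. Put $W_-=W$, $W_+=|W|\nu$ and $k=g_{0i}/m$, with $m$ the reduced mass. The Kepler equation $\rho''=k\rho/|\rho|^3$ has a solution $\rho(\theta)$ with pericentre at $\theta=0$ and $\rho'(\pm\infty)=W_\pm$, namely
$$
\rho=c\,(e+\chi\cosh h)\,\hat u_1+c\sqrt{e^2-1}\,\sinh h\ \hat u_2,\qquad |W|\theta=c\,(e\sinh h+\chi h).
$$
Here $\chi={\rm sign}\,k$, $c=|k|/|W|^2$ and $e=2|W|/|W_+-W_-|>1$, while $\hat u_1,\hat u_2$ are the unit vectors along $\chi(W_+-W_-)$ and $W_++W_-$. These formulas show that $\rho$ never vanishes and depends smoothly on $(X,\nu)$. They also show that $\rho'(\theta)$ and $\rho(\theta)/\theta$ tend to $W_\pm$ as $\theta\to\pm\infty$, locally in $C^1$ with respect to $(X,\nu)$.

Let $\Pi_\sigma(X,\nu)$ be the phase point at which the pair has relative position $\sigma\rho(0)$ and relative velocity $\rho'(0)$, while its centre of mass and the other particles have the same positions and velocities as in $X$. Its momentum is that of $X$. Its energy, with the potential $\sigma V$, is the kinetic energy of $X$ plus $O(\sigma)$.

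\begin{lemma} \rm
Locally in $(X,\nu)$, for every sufficiently small fixed $s_0>0$,
$$
\Phi_\sigma^{s_0}\Pi_\sigma(X,\nu)\to\Phi_0^{s_0}(X^\nu),\qquad \Phi_\sigma^{-s_0}\Pi_\sigma(X,\nu)\to\Phi_0^{-s_0}(X)
$$
in $C^1$ as $\sigma\to0$. On $[-s_0,s_0]$ the orbit has no coincidence, and its positions converge uniformly to those of the free motion with a collision at $s=0$.
\end{lemma}

{\it Proof.} It is enough to consider $s\geq0$. Let $r=x_0-x_i$, and let $\zeta$ collect the centre of mass of the pair and the other positions. Near the contact,
$$
\ddot r=\sigma k\,r/|r|^3+\sigma F_1(r,\zeta),\qquad \ddot\zeta=\sigma F_2(r,\zeta),
$$
with $F_1,F_2$ smooth. Fix a large $R$. In the time $\theta=s/\sigma\in[0,R]$, the equations for $(r/\sigma,\dot r,\zeta,\dot\zeta)$ are a regular perturbation of the Kepler equation with $\zeta,\dot\zeta$ constant. Hence at $s=\sigma R$ both $r/s$ and $\dot r$ are within $\eta(R)+o(1)$ of $W_+$ in $C^1$, where $\eta(R)\to0$ as $R\to\infty$. The variables $\zeta,\dot\zeta$ have changed by $o(1)$ in $C^1$.

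Let $\partial$ denote a derivative with respect to $(X,\nu)$. Let $B$, independent of $R$ and $\sigma$, exceed by at least 1 the values of $|\partial r|/s$, $|\partial\dot r|$, $|\partial\zeta|$ and $|\partial\dot\zeta|$ at $s=\sigma R$. Continue the solution for $s\leq s_0$ as long as $|\dot r-W_+|\leq|W|/2$ and $|\partial\dot r|,|\partial\dot\zeta|\leq B$. During this time $|r|\geq s|W|/2$, $|\partial r|\leq Bs$ and $|\partial\zeta|\leq B(1+s_0)$. Therefore
$$
|\ddot r|+|\partial\ddot r|+|\ddot\zeta|+|\partial\ddot\zeta|\leq {\rm const}\cdot\sigma\,(s^{-2}+1),
$$
and the integral of the right side from $\sigma R$ is at most ${\rm const}\cdot(1/R+\sigma)$. For large $R$ and small $\sigma$ the assumed bounds thus persist up to $s_0$, and the velocities change by $O(1/R+\sigma)$ in $C^1$. Let $\sigma\to0$ and then $R\to\infty$. q.e.d.

\vspace{3mm}
By the implicit function theorem, a step from a given contact continues to a step from every nearby contact $X$. We denote its direction, its duration and its final contact by $\nu_f(X)$, $s_f(X)$ and $f(X)$, and we call $f$ a {\it step map}.

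\begin{lemma} \rm
Let $f$ be a step map. On any compact set of pairs $(X,\nu')$ with $\nu'$ deflecting for $f(X)$, there are, for small $\sigma$, smooth functions $\nu_\sigma,s_\sigma,f_\sigma$ of $(X,\nu')$ such that
$$
\Phi_\sigma^{s_\sigma}\Pi_\sigma(X,\nu_\sigma)=\Pi_\sigma(f_\sigma,\nu').
$$
They converge in $C^1$ to $\nu_f(X),s_f(X),f(X)$, which do not depend on $\nu'$. The connecting orbit has no coincidence, and its positions converge uniformly to those of the step.
\end{lemma}

{\it Proof.} Consider the equation
$$
\Phi_\sigma^{s-s_0}\Pi_\sigma(X,\nu)=\Phi_\sigma^{-s_0}\Pi_\sigma(X',\nu')
$$
in the $2+1+(6N-3)=6N$ unknowns $(\nu,s,X')$. Lemma 2 controls the two ends of the flight, and its middle part is a regular perturbation of free motion. Hence the two sides converge in $C^1$, in all their variables, to $\Phi_0^{s-s_0}(X^\nu)$ and $\Phi_0^{-s_0}(X')$. The limit equation is equivalent to $\Phi_0^s(X^\nu)=X'$. Its derivative in the unknowns is invertible by the second condition in the definition of a step. The implicit function theorem gives the result, and local uniqueness makes the local solutions agree. q.e.d.

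\vspace{3mm}
{\it Proof of Theorem 1.} Coincidences have codimension three, so after a small perturbation we may assume that $Y=\gamma([0,T])$ contains none. Extend $\gamma$ as a constant beyond $T$. Fix $\delta$ and $\tau$ as in Lemma 1, with $\sqrt3\,(C+2)\delta<\varepsilon$.

\vspace{2mm}
{\it (a) Finitely many programs.} For each pair $(X,y)$ of Lemma 1 take a chain $X=X_0,\dots,X_p$, with step maps $f_0,\dots,f_{p-1}$. Working backwards, choose relatively compact open neighbourhoods $\U_k$ of $X_k$ such that $f_k$ is defined near $\overline{\U}_k$ and $f_k(\overline{\U}_k)\subset\U_{k+1}$. Choose them, and a neighbourhood $O$ of $y$, so small that the strict inequalities of Lemma 1 hold on $\overline{\U}_p$ and along the steps from $\overline{\U}_k$, uniformly for all targets in $O$. We call these data a {\it program}.

The pairs $(X,y)$ of Lemma 1 form a compact set, so the sets $\U_0\times O$ of finitely many programs cover them. By compactness, these sets still cover them if (\ref{cons}) is only required to hold within a sufficiently small error. From now on only these programs are used.

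\vspace{2mm}
{\it (b) Sheets.} We use a graph transform. Append the time $s$ to each contact as a further coordinate, on which $f$ acts by adding $s_f$, and $f_\sigma$ by adding $s_\sigma$. Let $A\geq1$ bound the Lipschitz constants of all the $\nu_f$ and $f$ near the closures of their sets $\U$. Choose $d>0$ such that, for $X\in\overline{\U}$, all directions within $d$ of $\nu_f(X)$ are uniformly deflecting for all contacts within $d$ of $X$. Then choose $\eta>0$ such that:
\begin{itemize}
\item $4A\eta<\min(d,1)$, and $2\eta$ is less than the duration of every step;
\item $A\eta$ is less than the distance from each $f_k(\overline{\U}_k)$ to the complement of $\U_{k+1}$;
\item the steps from contacts within $\eta$ of $\overline{\U}_k$ are defined and obey the bound $C\delta$.
\end{itemize}
Let $X\in\U$, and let $D$ be the closed spherical disc of radius $d$ about $\nu_f(X)$. A {\it sheet} for $f$ with centre $X$ is a map $\varphi$ from $D$ to the contacts, with values within $\eta$ of $X$ and Lipschitz constant at most $\eta$. It represents the phase points $\Pi_\sigma(\varphi(\nu),\nu)$, $\nu\in D$.

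Given a sheet, $\nu\mapsto\nu_f(\varphi(\nu))$ is a contraction of $D$. Let $\nu_*$ be its fixed point, and put $X':=f(\varphi(\nu_*))$. This contact is within $A\eta$ of $f(X)$, so it lies in the next set of the program. Let $f'$ be any of our step maps whose set $\U$ contains $X'$, and let $D'$ be the disc of radius $d$ about $\nu_{f'}(X')$.

By Lemma 3, for small $\sigma$ and $\nu'\in D'$, the map $\nu\mapsto\nu_\sigma(\varphi(\nu),\nu')$ is a contraction of $D$ with constant at most $1/2$. Call its fixed point $\nu(\nu')$, and define
$$
\varphi'(\nu'):=f_\sigma\big(\varphi(\nu(\nu')),\nu'\big).
$$
The limits in Lemma 3 do not depend on $\nu'$. Hence $\nu(\nu')=\nu_*+o(1)$ with Lipschitz constant $o(1)$, and so $\varphi'=X'+o(1)$ with Lipschitz constant $o(1)$. These estimates are uniform over all sheets. Thus, for $\sigma$ below a fixed threshold, $\varphi'$ is a sheet for $f'$ with centre $X'$. Every phase point which it represents is reached by a true orbit from a phase point represented by $\varphi$.

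\vspace{2mm}
{\it (c) Iteration.} Start at time 0 from a ready contact with $\|q-\gamma(0)\|<\delta$. One exists: separate the heights, put $w=0$, and solve (\ref{energy}) with equal $L_a=-\delta^2+O(\tau^{-2})$. Take the constant sheet at this contact. Whenever a program has to be chosen, with the centre $X$ at time $s$, put $y=\gamma(\sqrt\sigma\,s)$ and choose one with $(X,y)\in\U_0\times O$. Then apply (b) to each of its steps.

We check that the choice is always possible. At the end of a program the centre satisfies (\ref{ready}) and $\|q-y\|<\delta$. Programs have bounded duration, so for small $\sigma$ the target moves by less than $\delta$ during each of them. Hence $\|q-y\|<2\delta$ for the new target. Furthermore, the centre $f(\varphi(\nu_*))$ has the momentum and the kinetic energy of $\varphi(\nu_*)$, and $\Pi_\sigma(\varphi(\nu_*),\nu_*)$ lies on a true orbit from the first sheet. By the conservation laws, (\ref{cons}) holds at the centre with an error $O(\sigma)$ which does not depend on the number of steps. So the new pair is covered.

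The time advances by at least a fixed amount at each step. After finitely many steps it exceeds $T/\sqrt\sigma$ on the whole sheet. Follow any point of that sheet back to time 0. This gives an orbit without coincidences along which $\|q-\gamma\|<(C+2)\delta$. q.e.d.

\vspace{3mm}
Note that the mechanism conjectured in \cite{galvan} does not operate here. Let $S_1,S_2,S_3$ be regions of $Q$ representing a branch at three successive times, such that $S_1$ and $S_3$ have interior points and $S_2$ is not dense. By Theorem 1, an open set of Newtonian trajectories passes through $S_1$ and $S_3$ and misses $S_2$. The trajectories must therefore be kept on the branches by the measure.

\section{A Newtonian HCT}

\begin{theorem} \rm
Let $\Psi_0$ be any normalized wave function and $\{\Delta_\alpha\}$ any partition of $Q$.

(a) There is a regular probability measure $\mu$ on $\Lambda$ such that
\begin{equation}
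\mu\{q(t)\in\Delta_\alpha\}=\|E(\T\times\Delta_\alpha)\Psi(t)\|^2\qquad\mbox{for all $\alpha$ and all $t\in[0,T]$.} \label{main}
\end{equation}

(b) Suppose that no $p_\alpha$ vanishes on $[0,T]$. Let $P$ be a probability measure on the continuous paths $\gamma$ in $Q$ whose one-time distributions are the quantum ones, and let $\varepsilon\in(0,1)$. Then $\mu$ can be chosen so that (\ref{main}) holds and, for a suitable coupling of $\mu$ and $P$, $\sup_t{\rm dist}(q(t),\gamma(t))<\varepsilon$ with probability at least $1-\varepsilon$.
\end{theorem}

In (b), $P$ may be the law of the particles $1,\dots,n$ in Bohmian mechanics or in stochastic mechanics. The proof rests on two lemmas.

\begin{lemma} \rm
For every probability measure $P$ on the continuous paths in $Q$ and every $\eta>0$, there is a regular $\mu$ which can be coupled with $P$ so that $\sup_t{\rm dist}(q(t),\gamma(t))<\eta$ almost surely.
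\end{lemma}

{\it Proof.} Divide the path space into countably many Borel sets $A_k$, each contained in an open ball of radius $\eta/2$. By Theorem 1, there is a regular $\mu_k$ carried by trajectories whose $q$ lies in that ball. Take $\mu=\sum_kP(A_k)\mu_k$, and draw the trajectory from $\mu_k$ when $\gamma\in A_k$. q.e.d.

\begin{lemma} \rm
Let $r(t)=(r_\alpha(t))$ be a continuous curve of probability vectors such that each $r_\alpha$ has a nowhere dense set of zeros. Then $r=p^\mu$ for some regular $\mu$.
\end{lemma}

{\it Proof.} We first find a regular $\mu_1$ with $p^{\mu_1}\leq\frac32r$, componentwise and at all times.

Choose disjoint closed intervals $J_1<\dots<J_{M-1}$ of positive length in $(0,T)$, on which all the $r_\alpha$ are positive. Let $I_k$, for $k=1,\dots,M$, run from the beginning of $J_{k-1}$ to the end of $J_k$, where $J_0=\{0\}$ and $J_M=\{T\}$. The hypothesis on the zeros allows us to make the $I_k$ so short that $\sum_\alpha\min_{I_k}r_\alpha\geq3/4$. Let $c^k$ be the vector of these minima, normalized to have sum 1. Then $c^k\leq\frac43r(t)$ on $I_k$.

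Fix an interior point $y_\alpha$ of each cell, and draw independent indices $\alpha_k$ with distributions $c^k$. Define a random path which starts at $y_{\alpha_1}$. For each $k$, it moves from $y_{\alpha_k}$ to $y_{\alpha_{k+1}}$ along a fixed curve, during an interval of length $h$ placed uniformly and independently in $J_k$. At all other times it is at rest.

At any time $t$, the path is at rest at $y_\alpha$ with probability at most $\frac43r_\alpha(t)$. It can be in motion only for $t\in J_k$, with probability at most $h/(|J_k|-h)$. For small $h$ this is less than $\frac16\min_\alpha r_\alpha(t)$. Apply Lemma 4 with $\eta$ less than the distance from each $y_\alpha$ to the complement of its cell. The resulting $\mu_1$ satisfies $p^{\mu_1}\leq\frac32r$.

Now $r^1:=2r-p^{\mu_1}$ is a continuous curve of probability vectors with $r^1\geq r/2$. So it satisfies the hypothesis again. By iteration,
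$$
r=\sum_{k=1}^l2^{-k}p^{\mu_k}+2^{-l}r^l
$$
for every $l$, where $r^l$ is a curve of probability vectors. The measure $\mu=\sum_{k\geq1}2^{-k}\mu_k$ is the required one. q.e.d.

\vspace{3mm}
{\it Proof of Theorem 2.} (a) By Lemma 5, it suffices to show that no $p_\alpha$ vanishes on an interval. We use an argument of Hegerfeldt \cite{heg}. Since $H$ is bounded below, $t\mapsto E(\T\times\Delta_\alpha)\Psi(t)$ extends continuously to the closed lower half-plane, and holomorphically to its interior. If it vanishes on an interval, it vanishes for all real $t$. Time averaging then shows that the component of $\Psi_0$ in each eigenspace of $H$ vanishes on $\T\times\Delta_\alpha$.

By unique continuation \cite{aron}, a solution of $\nabla^2\phi=U\phi$ on a connected open set, with $U$ locally bounded, is zero if it vanishes on a nonempty open subset. This applies, in mass-weighted coordinates, to the set of configurations without coincidences, which is connected and has full measure. Hence $\Psi_0=0$, a contradiction.

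(b) Let $\mu_0$ be given by Lemma 4, with $\eta<\varepsilon$. The coupled paths can be in different cells at time $t$ only if $\gamma(t)$ is within $\eta$ of a cell boundary. The probability of this event tends to 0 with $\eta$, uniformly in $t$, because the boundaries have volume zero and $\{\Psi(t):0\leq t\leq T\}$ is compact in $L^2$. So $p^{\mu_0}\to p$ uniformly. Since the $p_\alpha$ are bounded away from zero, for small $\eta$
$$
r:=\big[p-(1-\varepsilon)p^{\mu_0}\big]/\varepsilon
$$
is a continuous curve of positive probability vectors. By Lemma 5, $r=p^{\mu'}$ for a regular $\mu'$. Take $\mu=(1-\varepsilon)\mu_0+\varepsilon\mu'$, with the coupling of Lemma 4 on the first term and the independent coupling on the second. q.e.d.

\section{The limits of a Newtonian HCT}

\begin{theorem} \rm
(a) There are a wave function $\Psi_0$, a partition of the full configuration space $\T^N$ and an $\eta>0$ such that every probability measure on $\Lambda$ violates (\ref{born}) by more than $\eta$, for some cell and some time.

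(b) If instead all the $G_{ab}$ are smooth at the origin, the same holds with a partition which involves the position of only one particle.
\end{theorem}

{\it Proof.} The proof reduces to a free particle with a negative Wigner function, whose spreading is known to be non-classical; see for instance \cite{joh}.

(a) Fix a configuration $x^*$ without coincidences. For small $l$ put $\xi_a=\sqrt{m_a}\,(x_a-x_a^*)/l$ and $\theta=\hbar t/l^2\in[0,1]$. In these variables the Hamiltonian is $-\nabla_\xi^2/2+l^2V/\hbar^2$. Let $\xi^1$ be one coordinate of one particle, and let $\psi(\theta)$ be the free evolution on $\mathbb R^{3N}$ of the normalized function proportional to $\xi^1e^{-|\xi|^2/2}$. Let $\Psi_0$ be $\psi(0)$ multiplied by a smooth cutoff in $x$, and normalized. The cutoff is fixed, equals 1 near $x^*$, and is supported where $V$ is smooth. By Duhamel's formula, $\Psi(\theta)$ differs from the cut-off $\psi(\theta)$ by $o(1)$ in $L^2$ as $l\to0$, uniformly in $\theta$.

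Suppose that (a) is false. Using finer and finer partitions as $l\to0$, we obtain measures on $\Lambda$ under which the law of $\xi(\theta)$ converges weakly to $|\psi(\theta)|^2d\xi$, uniformly in $\theta$. Given $\eta>0$, choose $R$ such that, for small $l$, $|\xi(\theta)|>R$ has probability at most $\eta$ for every $\theta$. By Markov's inequality, with probability at least $1-4\eta$ the trajectory spends a time at least $3/4$ in the ball $|\xi|\leq R$.

Consider such a trajectory, and call a maximal interval on which $|\xi|<3R$ a passage. On bounded regions the acceleration is $O(l^3)$. By conservation of energy, the speed has the same value $v$ in all passages, up to $o(1)$. Suppose that $v>100R$. Each passage spends at most $(2+o(1))R/v$ in the ball. A passage which meets the ball, and contains neither $\theta=0$ nor $\theta=1$, also spends at least $(4-o(1))R/v$ outside it. The total time in the ball is then at most $1/3+4/100+o(1)<3/4$, which is impossible. So $v\leq100R$, and the whole trajectory is within $o(1)$ of a uniform straight motion in the ball of radius $102R$.

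Since $\eta$ is arbitrary, a subsequence of the measures converges to a law on uniform straight motions, with one-time densities $|\psi(\theta)|^2$. Writing $\xi^1(\theta)=A+B\theta$, we get
$$
\big\langle e^{ik(A+B\theta)}\big\rangle=\Big(1-\frac{k^2(1+\theta^2)}2\Big)e^{-k^2(1+\theta^2)/4},\qquad 0\leq\theta\leq1.
$$
Both $A$ and $A+B$ have Gaussian tails, so the characteristic function of $(A,B)$ is entire. It therefore equals $(1-(k^2+k'^2)/2)\,e^{-(k^2+k'^2)/4}$ for all $k,k'$. This is the Fourier transform of $\pi^{-1}(2A^2+2B^2-1)e^{-A^2-B^2}$, which is negative near the origin. We have reached a contradiction.

(b) Apply the same argument to the three coordinates of the particle which carries $\xi^1$. Its acceleration is now $O(l^3)$ everywhere, and this replaces the conservation of energy. q.e.d.

\section{Physical interpretation}

How do Newtonian particles produce the fringes of a two-slit experiment? Let the source, the electrons and the screen be among the particles $1,\dots,n$, and let the partition resolve the marks on the screen. By (\ref{main}), the marks have the quantum distribution. The reason is that particle 0 passes close to each of the others again and again, and its impact parameters determine their impulses. All these impact parameters are encoded in the initial condition.

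The measure $\mu$ thus depends on the whole history of $\Psi$, including the later settings of every apparatus. The independence assumption discussed by Price \cite{price} is given up, as Galvan anticipated. No new force is introduced, and since $\mu$ is regular, it is a reweighting of the Liouville ensemble.

The theory has clear limitations. It reproduces positions only: the velocities are not the Bohmian ones, and the energies used in the proof grow without bound with the accuracy. The measure depends on the partition. We have not proved that one measure gives (\ref{main}) for all Borel subsets of $Q$ at once, and we have not treated spin or unbounded space. Finally, by Lemma 5 the same dynamics can reproduce statistics which are not quantum. The result shows that Newton's law is compatible with the quantum probabilities; it does not derive them.

\section{Conclusion}

For $N$ particles with Coulomb forces on a torus, the following has been proved.

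(1) The Newtonian motions of $N-1$ of the particles are dense in the space of all continuous motions. Classical trajectories are therefore not bound to the branches of the wave function.

(2) For every wave function and every partition of the configuration space of these particles, a Newtonian HCT gives exactly the quantum probabilities at all times. This replaces the conditional result of \cite{galvan} by a theorem, and the macroscopic branches by cells of arbitrarily small size.

(3) When the probabilities of the cells do not vanish, the same HCT can also approximate the whole histories of Bohmian mechanics.

(4) The number $N-1$ cannot be raised to $N$, and the singular forces cannot be replaced by smooth ones.

\end{document}
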